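# Zalcman's Lemma for Subvarieties of Tori and Complements of Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Some tools from function theory
3. Discs without entire limit curves
4. A Borel lemma for sequences
5. The Zalcman property of subvarieties of tori
6. Complements of hypersurfaces

## 1 Introduction

The rescaling lemmas of Zalcman [Za] and Brody [Br] produce an entire curve from a non-normal sequence of holomorphic discs in a compact complex space. For a non-compact target one can rescale in a compactification, but the limit may then lie in the boundary. It is natural to ask when some rescaling has a limit in the target itself.

Let $\Delta$ be the unit disc and $X$ a complex space. A sequence of holomorphic maps $f_j:\Delta\to X$ is *compactly divergent* if for all compact sets $K\subset\Delta$ and $L\subset X$ we have $f_j(K)\cap L=\emptyset$ for large $j$. We call a sequence *wild* if no subsequence converges locally uniformly and no subsequence is compactly divergent.

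**Definition 1.1** (cf. [TTH])**.** *$X$ is a* Zalcman space *if for every wild sequence there are a subsequence, points $p_j\to p\in\Delta$ and positive numbers $\rho_j\to0$ such that $f_j(p_j+\rho_j\xi)$ converges locally uniformly on $\mathbb C$ to a non-constant entire curve in $X$.*

Compact spaces have this property, and so do $\mathbb C$ and $\mathbb C^*$. Taut spaces have it because they carry no wild sequences. The following question goes back to Do Duc Thai, Pham Nguyen Thu Trang and Pham Dinh Huong; see [TTH], [TDT].

**Problem 1.2.** *Are $\mathbb C^n$, $n\ge2$, and $(\mathbb C^*)^2$ Zalcman spaces?*

Do Duc Thai, Mai Anh Duc and Ninh Van Thu [TDT] treated the variant in which the limit curve must have bounded derivative, and showed that this stronger property fails. As far as we know, the problem for arbitrary limit curves has remained open.

We show that the answer is negative (Corollary 3.3). Our main result, Theorem 5.2, identifies the obstruction exactly for subvarieties of tori:

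*A closed algebraic subvariety of $(\mathbb C^*)^N$ is a Zalcman space if and only if it contains no translate of a two-dimensional subtorus.*

As a consequence, for $n\ge2$ and $q\ge1$, the complement of $q$ hyperplanes in general position in $\mathbb P_n$ is a Zalcman space if and only if $q>3n/2$ (Theorem 6.3). The same bound is sufficient for hypersurfaces of any degrees. For comparison, hyperbolicity of a hyperplane complement requires $q\ge 2n+1$.

For the negative results we construct discs which converge on $\{|z|<1/2\}$ to a proper map and tend to infinity elsewhere. Proper discs in $(\mathbb C^*)^2$ were constructed by Forstnerič and Globevnik [FG]. The approximation scheme we use is the one by which Alarcón and López [AL] obtained proper harmonic maps to the plane.

For the positive results we show that on a suitable small disc a wild sequence is bounded modulo a subtorus, a translate of which lies in $X$. If this subtorus has dimension one, the classical lemma applies to a single character. The subtorus comes from a version of Borel's lemma for sequences, which belongs to the theory of Bloch [Bl] and Cartan [Ca]. The closest later work on such statements is that of Eremenko [Er], Yamanoi [Ya], and Eremenko, Xu and Zhang [EXZ]. We prove the version we need by Cartan's Wronskian method, and claim no novelty for that step.

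Section 2 contains the preliminary estimates and section 3 the counterexamples. The Borel lemma is proved in section 4 and the main theorem in section 5. Section 6 gives the applications to complements.

## 2 Some tools from function theory

We write $\Delta_r=\{|z|<r\}$ and $\|g\|_r=\max_{|z|\le r}|g(z)|$. Vectors carry the maximum norm, and $W(g_1,\dots,g_m)$ denotes the Wronskian. We use the theorems of Montel, Hurwitz, Runge and Mergelyan, and the following result of [Za].

**Zalcman's Lemma.** *Let $h_j$ be meromorphic functions on a disc, no subsequence of which converges locally uniformly in the spherical metric. Then, along a subsequence, there are points $p_j$ converging to a point of the disc and positive $\rho_j\to0$ such that $h_j(p_j+\rho_j\xi)$ converges locally uniformly to a non-constant meromorphic function $h$ on $\mathbb C$ with bounded spherical derivative.*

**Remark 2.1.** *If the $h_j$ omit $0$ and $\infty$, then $h(\xi)=e^{\alpha\xi+\beta}$ with $\alpha\ne0$.*

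Indeed, $h$ omits $0$ and $\infty$ by Hurwitz's theorem, and it has order at most two. So $h=e^P$ with a polynomial $P$. On the unbounded set $\{\operatorname{Re}P=0\}$ the spherical derivative of $h$ equals $|P'|/2$. Hence $P'$ is constant.

Next we recall a form of Cartan's minimum modulus estimate.

**Lemma 2.2.** *For $0<r<s<R$ there is a constant $C$ with the following property. If $g\not\equiv 0$ is holomorphic on $\Delta_R$ and $|g|\le1$, then for some $t\in[r,s]$*
$$\min_{|z|=t}|g(z)|\ \ge\ \|g\|_r^{\,C}.$$

*Proof:* Choose $a$ with $|a|\le r$ and $|g(a)|=\|g\|_r$. Let $G$ be the Green function of $\Delta_R$. By the Riesz decomposition,
$$-\log|g|=h+\sum_{\zeta}G(\cdot,\zeta),$$
where $h\ge0$ is harmonic and $\zeta$ runs through the zeros of $g$. Harnack's inequality gives $h\le C h(a)$ on $\overline\Delta_s$. We also have
$$\int_r^s\max_{|z|=t}G(z,\zeta)\,dt\le C\,G(a,\zeta)\qquad(\zeta\in\Delta_R).$$
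For $|\zeta|\ge(s+R)/2$ this is again Harnack's inequality. For the remaining $\zeta$, the value $G(a,\zeta)$ is bounded below by a positive constant, while $G(z,\zeta)\le\log\bigl(2R/\bigl|t-|\zeta|\bigr|\bigr)$ for $|z|=t$. Summing up, we get
$$\int_r^s\max_{|z|=t}\bigl(-\log|g(z)|\bigr)\,dt\le -C\log|g(a)|,$$
and the assertion follows. $\square$

The next lemma is a quantitative form of the Wronskian criterion for linear independence.

**Lemma 2.3.** *For $m\ge1$ and $1<s<2$ there is $C=C(m,s)\ge 1$ with the following property. Let $g_1,\dots,g_m$ be holomorphic on $\Delta_2$ with $|g_i|\le1$, and put*
$$\sigma=\min_{\max|c_i|=1}\Bigl\|\sum c_ig_i\Bigr\|_1 .$$
*Then $\|W(g_1,\dots,g_m)\|_s\ge\sigma^C/C$.*

*Proof:* We may assume $\sigma>0$. Since $\sigma\le1$, we may enlarge $C$ from line to line. The case $m=1$ is clear.

Let $m\ge2$, fix $1<s_1<s<s_2<2$, and put $W=W(g_1,\dots,g_m)$ and $V=W(g_1,\dots,g_{m-1})$. By induction $\|V\|_{s_1}\ge\sigma^C/C$, and by Cauchy's estimates $|V|\le C$ on $\Delta_{s_2}$. Lemma 2.2 yields a circle $|z|=t$, with $s_1\le t\le s$, on which $|V|\ge\sigma^C/C$.

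Near this circle define holomorphic functions $d_1,\dots,d_{m-1}$ by
$$g_m^{(k)}=\sum_{i<m}d_i\,g_i^{(k)},\qquad 0\le k\le m-2 .$$
Differentiation gives
$$\sum_{i<m}d_i'g_i^{(k)}=0\quad(0\le k\le m-3),\qquad
\sum_{i<m}d_i'g_i^{(m-2)}=g_m^{(m-1)}-\sum_{i<m}d_ig_i^{(m-1)}=\frac WV .$$
By Cramer's rule, $|d_i'|\le C|W|/|V|^2$ on the circle. Fix a point $z_0$ on it. Integrating along the circle, we obtain there
$$\Bigl|g_m-\sum_{i<m}d_i(z_0)g_i\Bigr|\le\sum_{i<m}|d_i-d_i(z_0)|\le C\sigma^{-C}\|W\|_s .$$
By the maximum principle the left-hand side obeys the same bound on $\overline\Delta_1$. Its coefficient vector has norm at least one. Hence $\sigma\le C\sigma^{-C}\|W\|_s$. $\square$

## 3 Discs without entire limit curves

For $w=(w_1,w_2)\in\mathbb C^2$ put $\mu(w)=\max(\operatorname{Re}w_1,\operatorname{Re}w_2)$. The proof of the next lemma follows the scheme of [AL].

**Lemma 3.1.** *Let $0<r<R$, $M<M'$ and $\varepsilon>0$. Let $F:\mathbb C\to\mathbb C^2$ be a polynomial map with $\mu(F)>M$ on $|z|=r$. Then there is a polynomial map $\tilde F$ such that*
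$$\|\tilde F-F\|_r<\varepsilon,\qquad \mu(\tilde F)>M\ \text{ on } r\le|z|\le R,\qquad \mu(\tilde F)>M'\ \text{ on } |z|=R .$$

*Proof:* Divide the circle $|z|=r$ into at least three closed arcs $\alpha_i$, so that on each arc one component of $F$ has real part greater than $M$. Choose such a component, and call its number $\tau(i)\in\{1,2\}$ the type of $i$. Let $S_i$ be the closed sector of the annulus $r\le|z|\le R$ over $\alpha_i$, and let $\beta_i$ be its outer arc.

Extend $F|_{\overline\Delta_r}$ along the radial segment from each division point $z_0$ to the outer circle by the formula
$$F(z_0)+c\,(|z|-r)(1,1),$$
with $c>0$ large. By Mergelyan's theorem there is a polynomial map $H=(H_1,H_2)$ with $\|H-F\|_r<\varepsilon/2$ such that, for each $i$:

* $\operatorname{Re}H_{\tau(i)}>M$ on $\alpha_i$ and on both radial sides of $S_i$;
* $\operatorname{Re}H_{\tau(i)}>M'$ at both endpoints of $\beta_i$.

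Let $S_i'\subset S_i$ be the closed sector obtained by slightly increasing the inner radius and slightly shortening the angular interval at both ends. If these changes are small enough, then
$$\operatorname{Re}H_{\tau(i)}>M\ \text{ on }\overline{S_i\setminus S_i'},\qquad
\operatorname{Re}H_{\tau(i)}>M'\ \text{ on }\overline{\beta_i\setminus S_i'}. \tag{1}$$

For $\tau=1,2$ consider the disjoint compact sets
$$K_\tau=\overline\Delta_r\cup\bigcup_{\tau(i)=\tau}S_i,\qquad K_\tau'=\bigcup_{\tau(i)\ne\tau}S_i' .$$
The complement of their union is connected, since the gap around each $S_i'\subset K'_\tau$ opens into $\{|z|>R\}$. By Runge's theorem there is a polynomial $\tilde F_\tau$ as close as we like to $H_\tau$ on $K_\tau$ and to the constant $M'+1$ on $K_\tau'$.

Put $\tilde F=(\tilde F_1,\tilde F_2)$. For each $i$, the component $\tilde F_{\tau(i)}$ still satisfies (1), and the other component has real part greater than $M'$ on $S_i'$. This gives the assertions. $\square$

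**Theorem 3.2.** *Let $X$ be a complex space which admits a proper holomorphic map $\Phi:(\mathbb C^*)^2\to X$. Then there is a wild sequence $f_j:\Delta\to X$ with the following property. If $\varphi_j:\Delta_{R_j}\to\Delta$ are holomorphic, $R_j\to\infty$, and a subsequence of $f_j\circ\varphi_j$ converges locally uniformly to $g:\mathbb C\to X$, then $g$ is constant. In particular, $X$ is not a Zalcman space.*

*Proof:* Choose radii $0<r_1<r_2<\cdots$ with limit $1/2$. Starting with $F_1\equiv(2,2)$, we construct polynomial maps $F_j:\mathbb C\to\mathbb C^2$ such that
$$\begin{aligned}
&\mu(F_j)>j&&\text{on } r_j\le|z|\le1,\\
&\mu(F_{j+1})>j&&\text{on } r_j\le|z|\le r_{j+1},\\
&\|F_{j+1}-F_j\|_{r_j}<2^{-j}.
\end{aligned}$$
Given $F_j$, apply Lemma 3.1 to the radii $r_j<r_{j+1}$ with $M=j$ and $M'=j+1$. Apply it again to the resulting map, with the radii $r_{j+1}<1$ and $M=j+1$. If the second $\varepsilon$ is small enough, the strict inequalities of the first step persist, and we obtain $F_{j+1}$.

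The $F_j$ converge locally uniformly on $\Delta_{1/2}$. Moreover,
$$\mu(F_j)>k-1\quad\text{on } r_k\le|z|\le1,\qquad j\ge k. \tag{2}$$
For $|z|\ge r_j$ this is clear. If $r_i\le|z|\le r_{i+1}$ with $k\le i<j$, then $\mu(F_{i+1}(z))>k$ and $|F_j(z)-F_{i+1}(z)|<1$.

Put $f_j=\Phi\circ\exp\circ F_j$, with $\exp$ taken componentwise. Since $\Phi$ is proper, (2) shows that for every compact $L\subset X$ there is $k$ with
$$f_j^{-1}(L)\subset\Delta_{r_k}\qquad\text{for all } j\ge k. \tag{3}$$
Thus $f_j(3/4)$ leaves every compact set, while $f_j(0)$ converges. So the sequence is wild.

Suppose that $f_j\circ\varphi_j\to g$ along a subsequence. By the theorems of Montel and Liouville we may assume that $\varphi_j$ converges locally uniformly on $\mathbb C$ to a constant $p$. Apply (3) to a compact neighbourhood of $g(0)$. It gives $|p|<1/2$. Hence the $f_j$ converge uniformly near $p$, and $g$ is constant. $\square$

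**Corollary 3.3.** *If $a+b\ge2$, then $\mathbb C^a\times(\mathbb C^*)^b$ is not a Zalcman space.*

*Proof:* This space contains one of $\mathbb C^2$, $\mathbb C\times\mathbb C^*$, $(\mathbb C^*)^2$ as a closed submanifold, and $t\mapsto t+t^{-1}$ is a proper map $\mathbb C^*\to\mathbb C$. $\square$

## 4 A Borel lemma for sequences

In this section all functions depend on an index $j\to\infty$, which we omit.

**Proposition 4.1.** *There are numbers $1/2=\eta_0>\eta_1>\eta_2>\cdots>0$ with the following property. Let $b_0,\dots,b_m$ and $u_1,\dots,u_m$ be sequences of holomorphic functions on $\Delta$ such that*

1. *the $b_i$ are bounded on $\Delta$, uniformly in $j$;*
2. *$u_i(0)=0$ and $\|u_i\|_{\eta_m}\to\infty$ for $i=1,\dots,m$;*
3. *$b_0=b_1e^{u_1}+\dots+b_me^{u_m}$.*

*Then $b_0\to0$ locally uniformly on $\Delta$.*

*Proof:* We use induction on $m$, the case $m=0$ being trivial. With the constant of Lemma 2.3 put
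$$\kappa=C(m,3/2)+m,\qquad r=\frac1{200\,\kappa},\qquad \eta_m=r\,\eta_{m-1}.$$
If the assertion fails, we may assume by Montel's theorem that $b_0\to\beta\not\equiv0$. Put
$$g_i=b_ie^{u_i},\qquad \sigma=\min_{\max|c_i|=1}\Bigl\|\sum_{i=1}^m c_ig_i\Bigr\|_r .$$
After passing to a subsequence, we are in one of two cases.

*First case: $\sigma\to0$.* After taking a further subsequence and renumbering, there are constants $c_i$, depending on $j$, with $|c_i|\le1$ and $c_m=1$, such that $E=\sum c_ig_i$ tends to zero uniformly on $\Delta_r$. We have
$$b_0-E=\sum_{i<m}(1-c_i)\,b_i\,e^{u_i}.$$
After the substitution $z\mapsto rz$, the induction hypothesis applies to this identity. So $\beta=0$ on $\Delta_r$, a contradiction.

*Second case: $\sigma\ge\sigma_0>0$.* Below, the constants $C$ and the bounds $O(1)$ are independent of $j$ and of the radii $t,t'$. Put
$$A=\max_i\|u_i\|_{2r},\qquad T(t)=\max_i\frac1{2\pi}\int_0^{2\pi}\bigl|\operatorname{Re}u_i(te^{\sqrt{-1}\vartheta})\bigr|\,d\vartheta .$$
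The function $T$ is continuous and non-decreasing. Since $u_i(0)=0$, the Schwarz integral formula gives
$$|u_i(z)|\le\frac{2|z|}{t-|z|}\,T(t),\qquad |z|<t<1. \tag{4}$$
In particular
$$A\le16\,r\,T(1/2). \tag{5}$$
By hypothesis 2 it follows that $T(1/2)\to\infty$, and we may assume $T(1/2)\ge1$. We reach a contradiction in three steps.

a) *Bounds for the Wronskians.* Put
$$D=W(g_1,\dots,g_m)\,e^{-u_1-\dots-u_m},\qquad D_i=D\,e^{u_i}.$$
Let $B\ge1$ bound all $|b_i|$. Apply Lemma 2.3, with $s=3/2$, to the functions $g_i(rz)/(Be^A)$. Their constant $\sigma$ is at least $\sigma_0/(Be^A)$. We obtain a point $a$ with $|a|\le2r$ and
$$\log|D(a)|\ge-\kappa A-O(1). \tag{6}$$

By hypothesis 3, replacing $g_i$ by $b_0$ does not change $W(g_1,\dots,g_m)$. Hence $D_i$, like $D$, is a fixed polynomial in the $b_l$ and in the derivatives of order less than $m$ of the $b_l$ and $u_l$.

Let $1/2\le t<t'\le3/4$. By (4) we have $\|u_i\|_{(t+t')/2}\le4T(t')/(t'-t)$. Cauchy's estimates now give
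$$\log\|D\|_t,\ \log\|D_i\|_t\ \le\ Q:=C\log\frac{T(t')}{t'-t}+C. \tag{7}$$

b) *An inequality for $T$.* The function $Q-\log|D|$ is superharmonic, and it is non-negative on $\overline\Delta_t$. There it majorizes $(\operatorname{Re}u_i)^+$, because $\operatorname{Re}u_i=\log|D_i|-\log|D|$.

Since $|a|\le t/2$, the Poisson kernel of $\Delta_t$ at $a$ is at least $1/3$. So the mean of $Q-\log|D|$ over $|z|=t$ is at most $3(Q-\log|D(a)|)$. The mean of $|\operatorname{Re}u_i|$ is twice that of $(\operatorname{Re}u_i)^+$. With (5) and (6) we get
$$T(t)\le6Q+6\kappa A+O(1)\le6Q+\tfrac12T(1/2)+O(1).$$
As $T(1/2)\le T(t)$, this yields
$$T(t)\le C\log\frac{T(t')}{t'-t}+C,\qquad \tfrac12\le t<t'\le\tfrac34. \tag{8}$$

c) *Choice of the radii.* Let $t$ maximize $(3/4-t)\,T(t)$ on $[1/2,3/4]$, and let $t'$ be the midpoint of $t$ and $3/4$. Comparing with the values at $t'$ and at $1/2$, we find
$$T(t')\le2T(t),\qquad \frac1{t'-t}\le\frac{8\,T(t)}{T(1/2)}\le8\,T(t).$$
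So (8) gives $T(t)\le C\log\bigl(16\,T(t)^2\bigr)+C$. Thus $T(t)$ is bounded independently of $j$, which contradicts $T(1/2)\to\infty$. $\square$

## 5 The Zalcman property of subvarieties of tori

For $\nu\in\mathbb Z^N$ let $\chi^\nu$ be the corresponding character of $(\mathbb C^*)^N$. A subgroup $\Lambda\subset\mathbb Z^N$ is *saturated* if $\mathbb Z^N/\Lambda$ is torsion free. In that case
$$T_\Lambda=\{y:\ \chi^\nu(y)=1\text{ for all }\nu\in\Lambda\}$$
is a subtorus of dimension $N-\operatorname{rank}\Lambda$. Every holomorphic map $f:\Delta\to(\mathbb C^*)^N$ can be written uniquely as $f=f(0)\exp U$, with $U:\Delta\to\mathbb C^N$ holomorphic and $U(0)=0$.

**Proposition 5.1.** *For every closed algebraic subvariety $X\subset(\mathbb C^*)^N$ there is $\theta\in(0,1/2)$ with the following property. Let $f_j=f_j(0)\exp U_j$ be holomorphic maps $\Delta\to X$ with $f_j(0)\to x\in X$ and $\|U_j\|_\theta\to\infty$. Then there are a subsequence, a radius $0<t\le1/2$ and a saturated subgroup $\Lambda\ne\mathbb Z^N$ such that*

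1. *$\|\nu\cdot U_j\|_t$ is bounded for every $\nu\in\Lambda$;*
2. *$\|\nu\cdot U_j\|_{t/2}\to\infty$ for every $\nu\in\mathbb Z^N\setminus\Lambda$;*
3. *$x\,T_\Lambda\subset X$.*

*Proof:* Define $X$ by finitely many Laurent polynomials, each with at most $M$ monomials. Put
$$\eta=\eta_M,\qquad t_k=\eta^k/2\quad(0\le k\le N),\qquad \theta=t_N .$$
By a diagonal argument we may assume that, for all $\nu$ and $k$, the sequence $\|\nu\cdot U_j\|_{t_k}$ either is bounded or tends to infinity. Let $\Lambda_k$ be the set of $\nu$ for which it is bounded. These are saturated subgroups, and
$$\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_N\ne\mathbb Z^N .$$
Their $N+1$ ranks lie in $\{0,\dots,N-1\}$. Hence $\Lambda_k=\Lambda_{k+1}$ for some $k$. With $\Lambda=\Lambda_k$ and $t=t_k$, assertions 1 and 2 hold. More precisely,
$$\|\nu\cdot U_j\|_{\eta t}\to\infty\qquad\text{for }\nu\notin\Lambda. \tag{9}$$

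Let $P$ be one of the defining polynomials. Grouping its monomials by cosets of $\Lambda$, write
$$P=P_0+\dots+P_m,\qquad P_i=\chi^{\nu_i}Q_i .$$
Here $m<M$, the $\nu_i$ are distinct modulo $\Lambda$, and all exponents of $Q_i$ lie in $\Lambda$. The functions
$$b_{i,j}=\chi^{\nu_i}(f_j(0))\cdot Q_i\circ f_j$$
are uniformly bounded on $\Delta_t$, and $b_{i,j}(0)=P_i(f_j(0))$. The equation $P\circ f_j=0$ reads
$$-b_{0,j}=\sum_{i=1}^m b_{i,j}\,e^{(\nu_i-\nu_0)\cdot U_j}.$$
By (9) and $\eta\le\eta_m$, Proposition 4.1 applies after the substitution $z\mapsto tz$. It gives $P_0(x)=0$. The numbering was arbitrary, so $P_i(x)=0$ for all $i$. For $y\in T_\Lambda$ we conclude that
$$P(xy)=\sum_i\chi^{\nu_i}(y)P_i(x)=0 .$$
This proves assertion 3. $\square$

**Theorem 5.2.** *For a closed algebraic subvariety $X\subset(\mathbb C^*)^N$ the following are equivalent.*

**(a)** *$X$ is a Zalcman space.*

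**(b)** *$X$ contains no translate of a two-dimensional subtorus.*

**(c)** *Every wild sequence in $X$ has a rescaling limit, as in Definition 1.1, of the form*
$$\xi\mapsto y\exp(\alpha\xi v),\qquad y\in X,\quad \alpha\in\mathbb C^*,\quad v\in\mathbb Z^N\setminus\{0\}.$$

*Proof:* Clearly (c) implies (a), and (a) implies (b) by Theorem 3.2. Assume (b), and let $f_j$ be wild. We pass to subsequences without further mention.

a) *Choice of a base point.* Put $L_j=\log|f_j|:\Delta\to\mathbb R^N$, taken componentwise. Since $f_j$ is not compactly divergent, there are points $a_j$ in a compact subset of $\Delta$ for which $L_j(a_j)$ is bounded.

The $L_j$ are not locally uniformly bounded, for otherwise Montel's theorem would give a subsequence converging to a map into $X$. Hence there are $s<1$ and points $z_j$ such that $a_j,z_j\in\overline\Delta_s$ and $|L_j(z_j)|\to\infty$.

Let $\theta$ be as in Proposition 5.1. Divide the segment $[a_j,z_j]$ into equal parts of length at most $\theta(1-s)$, their number being independent of $j$. We may assume that at each division point $|L_j|$ either stays bounded or tends to infinity. So there are consecutive division points $a_j',a_j''$ with $L_j(a_j')$ bounded and $|L_j(a_j'')|\to\infty$.

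We may also assume that $a_j'$ converges and that $f_j(a_j')\to x\in X$. The maps
$$\tilde f_j(z)=f_j\bigl(a_j'+(1-s)z\bigr)=\tilde f_j(0)\exp U_j(z),\qquad z\in\Delta,$$
then satisfy the hypotheses of Proposition 5.1.

b) *Reduction to one character.* Take $t$ and $\Lambda$ from that proposition. By (b), the torus $T_\Lambda$ has dimension one. Thus $\Lambda=\{\nu:\nu\cdot v=0\}$ for a primitive vector $v\in\mathbb Z^N$. Choose $\nu_0$ with $\nu_0\cdot v=1$, so that $\mathbb Z^N=\Lambda\oplus\mathbb Z\nu_0$.

By assertion 1 we may assume that, for every $\nu\in\Lambda$, the functions $\chi^\nu\circ\tilde f_j$ converge locally uniformly on $\Delta_t$ to a function without zeros.

Put $h_j=\chi^{\nu_0}\circ\tilde f_j$. No subsequence of $h_j$ converges locally uniformly on $\Delta_t$ in the spherical metric. Indeed, a limit would take the value $\chi^{\nu_0}(x)\in\mathbb C^*$ at the origin, so it would omit $0$ and $\infty$ by Hurwitz's theorem. Then $\nu_0\cdot U_j$ would converge locally uniformly on $\Delta_t$ along that subsequence, contrary to assertion 2.

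c) *Rescaling.* By Zalcman's Lemma and Remark 2.1, there are $p_j\to p\in\Delta_t$ and $\rho_j\to0$ with
$$h_j(p_j+\rho_j\xi)\to e^{\alpha\xi+\beta},\qquad \alpha\ne0 .$$
For $\nu\in\Lambda$, the functions $\chi^\nu(\tilde f_j(p_j+\rho_j\xi))$ converge to non-zero constants. Hence $\tilde f_j(p_j+\rho_j\xi)$ converges to a curve $y\exp(\alpha\xi v)$. This curve lies in $X$, because $X$ is closed.

In terms of $f_j$, the centres of the rescaling are $a_j'+(1-s)p_j$, and they converge to a point of $\Delta$. This proves (c). $\square$

## 6 Complements of hypersurfaces

**Lemma 6.1.** *Let $\pi:Z\to X$ be a finite morphism of affine varieties. If $X$ is a Zalcman space, then so is $Z$.*

*Proof:* Let $g_j$ be holomorphic maps into $Z$ such that $\pi\circ g_j$ converges locally uniformly. As $\pi$ is proper, the $g_j$ are locally uniformly bounded in an affine embedding of $Z$. So a subsequence converges.

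It follows that $\pi$ maps wild sequences to wild sequences. It also follows that every rescaling limit of $\pi\circ f_j$ is the image under $\pi$ of a rescaling limit of $f_j$. $\square$

The count in the next proof is the one behind the dimension bounds for entire curves of Fujimoto [Fu], Green [Gr], and Noguchi and Winkelmann [NW].

**Theorem 6.2.** *Let $V$ be a projective variety of dimension $n\ge1$. Let $D_1,\dots,D_q$ be hypersurface sections of $V$, no $n+1$ of which have a common point. If $q>3n/2$, then $V\setminus\bigcup D_i$ is a Zalcman space.*

*Proof:* After taking powers we may assume that the $D_i$ are cut out by forms $P_i$ of the same degree. Since $q\ge n+1$, the map
$$\pi=[P_1:\dots:P_q]:V\to\mathbb P_{q-1}$$
is a morphism. It is finite, because $\pi^*\mathcal O(1)$ is ample. Let $X$ be the intersection of $\pi(V)$ with the torus of $\mathbb P_{q-1}$. Then $V\setminus\bigcup D_i=\pi^{-1}(X)$. By Lemma 6.1 and Theorem 5.2, it suffices to show that $X$ contains no translate of a two-dimensional subtorus.

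Such a translate has the form
$$\bigl\{[c_1s^{w_1}:\dots:c_qs^{w_q}]:\ s\in(\mathbb C^*)^2\bigr\},$$
where $c_i\ne0$ and the points $w_i\in\mathbb Z^2$ are not collinear. Their convex hull has at least three vertices.

For a vertex $w$, choose an integral linear form whose maximum on the hull is attained only at $w$. Following the corresponding one-parameter subgroup to infinity, we reach a point of $\pi(V)$ whose non-zero coordinates are exactly those with $w_i=w$. At most $n$ coordinates vanish at any point of $\pi(V)$. So at least $q-n$ of the $w_i$ equal $w$. Hence $3(q-n)\le q$, contrary to $q>3n/2$. $\square$

For hyperplanes the bound is sharp for every arrangement in general position.

**Theorem 6.3.** *Let $n\ge2$ and $q\ge1$. The complement $X$ of $q$ hyperplanes in general position in $\mathbb P_n$ is a Zalcman space if and only if $q>3n/2$.*

*Proof:* Sufficiency is a case of Theorem 6.2. Let $q\le3n/2$. For $q=1$ and $q=2$ we have $X\cong\mathbb C^n$ and $X\cong\mathbb C^{n-1}\times\mathbb C^*$ respectively, and Corollary 3.3 applies.

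Let $q\ge3$, and let $\ell_1,\dots,\ell_q$ be linear forms defining the hyperplanes. Since $3(q-n)\le q$, we can split the indices into three non-empty sets $I_1,I_2,I_3$, each with at least $q-n$ elements. At most $n$ indices lie outside $I_k$. By general position there is therefore a vector $e_k\in\mathbb C^{n+1}$ with
$$\ell_i(e_k)=0\quad(i\notin I_k),\qquad \ell_i(e_k)\ne0\quad(i\in I_k).$$
The map
$$\Phi(s_1,s_2)=[s_1e_1+s_2e_2+e_3]$$
sends $(\mathbb C^*)^2$ into $X$. For $k=1,2$, $i\in I_k$ and $l\in I_3$, the function $\ell_i/\ell_l$ is holomorphic and zero-free on $X$, and it pulls back to a non-zero multiple of $s_k$. So $\Phi$ is proper, and Theorem 3.2 applies. $\square$

**Remark 6.4.** For $3n/2<q\le2n$, the same construction with two sets of indices gives a closed copy of $\mathbb C^*$ in $X$. In this range $X$ therefore carries wild sequences, and the Zalcman property does not come from tautness.

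In the plane, general position can be weakened.

**Proposition 6.5.** *Let $\Gamma\subset\mathbb P_2$ be a curve with $q\ge4$ irreducible components, and assume that no point lies on all of them. Then $\mathbb P_2\setminus\Gamma$ is a Zalcman space.*

*Proof:* As in the proof of Theorem 6.2, the components define a finite morphism from $\mathbb P_2\setminus\Gamma$ onto an irreducible closed surface $X\subset(\mathbb C^*)^{q-1}$. If $X$ contained a translate of a two-dimensional subtorus, it would be equal to it. Since $q-1\ge3$, some non-trivial character would then be constant on $X$. This would give a multiplicative relation between the equations of the components, contradicting unique factorization. Now apply Theorem 5.2 and Lemma 6.1. $\square$

The number four cannot be lowered, since the complement of three lines in general position is $(\mathbb C^*)^2$.

## References

[AL] A. Alarcón, F. J. López, *Minimal surfaces in $\mathbb R^3$ properly projecting into $\mathbb R^2$*, J. Differential Geom. 90 (2012).

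[Bl] A. Bloch, *Sur les systèmes de fonctions holomorphes à variétés linéaires lacunaires*, Ann. Sci. École Norm. Sup. 43 (1926).

[Br] R. Brody, *Compact manifolds and hyperbolicity*, Trans. Amer. Math. Soc. 235 (1978).

[Ca] H. Cartan, *Sur les systèmes de fonctions holomorphes à variétés linéaires lacunaires et leurs applications*, Ann. Sci. École Norm. Sup. 45 (1928).

[Er] A. Eremenko, *A counterexample to Cartan's conjecture on holomorphic curves omitting hyperplanes*, Proc. Amer. Math. Soc. 124 (1996).

[EXZ] A. Eremenko, Z. Xu, T. Zhang, *The modified Cartan conjecture*, arXiv:2609.23674.

[FG] F. Forstnerič, J. Globevnik, *Proper holomorphic discs in $\mathbb C^2$*, Math. Res. Lett. 8 (2001).

[Fu] H. Fujimoto, *Extensions of the big Picard's theorem*, Tôhoku Math. J. 24 (1972).

[Gr] M. Green, *Holomorphic maps into complex projective space omitting hyperplanes*, Trans. Amer. Math. Soc. 169 (1972).

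[NW] J. Noguchi, J. Winkelmann, *Holomorphic curves and integral points off divisors*, Math. Z. 239 (2002).

[TDT] Do Duc Thai, Mai Anh Duc, Ninh Van Thu, *On limit Brody curves in $\mathbb C^n$ and $(\mathbb C^*)^2$*, Kyushu J. Math. 69 (2015).

[TTH] Do Duc Thai, Pham Nguyen Thu Trang, Pham Dinh Huong, *Families of normal maps in several complex variables and hyperbolicity of complex spaces*, Complex Var. Theory Appl. 48 (2003).

[Ya] K. Yamanoi, *Bloch's principle for holomorphic maps into subvarieties of semi-abelian varieties*, Publ. Res. Inst. Math. Sci.

[Za] L. Zalcman, *A heuristic principle in complex function theory*, Amer. Math. Monthly 82 (1975).
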